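\documentclass[aps,twocolumn,amsmath,amssymb,pre]{revtex4-1}

\begin{document}

\title{Arbitrary Patterns of Particle Deposition in Slowly Driven Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of patterned deposition in a lattice of harmonically oscillating barriers in the limit of slow driving. After a single ramp of the barrier height, the number of particles that stay on a site forever is given by a closed formula, with a threshold set by the smallest width of that site. All other particles leave a lattice of $N$ sites on a time scale of at most $N^2$ periods, whatever the driving phases. It follows that any prescribed profile of occupations, periodic or not and including all intermediate levels, can be written with single-site resolution by choosing the phases alone. The proofs combine invariant curves with a limit theorem for repeated capture and release.
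\end{abstract}

\maketitle

\emph{Introduction}
Periodic forcing can organize the motion of particles without exerting a mean force, as the ratchet effect shows \cite{hanggi,flach}. If each barrier of a lattice has its own driving law, it can also organize their positions, and localization \cite{petri10} and density waves \cite{petri11} appear. Liebchen, Petri, Lenz and Schmelcher \cite{liebchen} found in simulations that a sudden increase of the barrier height traps particles on selected sites while the other sites drain. They obtained patterns with unit cells of three and four sites by modulating the phases, and profiles extending over thousands of sites by modulating the frequency. They traced the effect to an invariant spanning curve, whose position has to be found numerically. A later numerical study achieved near depletion of sites in a quantum lattice with a three-site cell \cite{wulf}. To our knowledge there is neither a formula for the deposit nor a proof that the unwanted particles leave. This raises the question: which patterns can be deposited, and with which phases?

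Here we answer it for slow driving, with the Hamiltonian and the single ramp of Ref.~\cite{liebchen}. We derive the deposit on every site, bound the time needed to remove the remaining particles, and invert the result to obtain arbitrary patterns. The confinement rests on established tools, namely adiabatic invariance for impacts \cite{gorelyshev} and invariant curves of the Fermi-Ulam model \cite{pustylnikov,laederich}. The removal is harder, because the unwanted particles cross a separatrix again and again. The region swept by a slowly pulsating separatrix is expected to be chaotic \cite{elskens}, but it can contain stability islands \cite{nst}, and the independence of successive crossings is usually inferred from a heuristic phase-stretching criterion (see, e.g., Ref.~\cite{nv}). We prove the corresponding Markov property for the present lattice, for every choice of phases.

\emph{Setup}
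Noninteracting classical particles of unit mass move according to
\begin{equation}
H=\frac{p^2}{2}+V\sum_{j=1}^{N+1}\theta\Big(\frac l2-|x-X_j(\omega t)|\Big),
\label{H}
\end{equation}
with $X_j(\tau)=jL+a\cos(\tau+\phi_j)$ and $0<l<L$. Primes denote derivatives with respect to $\tau=\omega t$. We put $u_j=X_j'$, so that barrier $j$ has velocity $\omega u_j$. Site $i=1,\dots,N$ is the space between barriers $i$ and $i+1$. With $d=L-l$ and $\Delta_i=\phi_{i+1}-\phi_i$, its width is
\begin{equation}
g_i(\tau)=d-A_i\cos(\tau-\psi_i),\quad A_i=2a\Big|\sin\frac{\Delta_i}{2}\Big|,
\end{equation}
for a suitable phase $\psi_i$. Note that $g_i'=u_{i+1}-u_i$. The smallest width is $\gamma_i=d-A_i$. We assume $\gamma_i\ge0$, so barriers may touch but never overlap.

Let $w=\sqrt{2V}$. A particle that hits a barrier with relative speed $c<w$ is reflected. For $c>w$ it enters with relative speed $\sqrt{c^2-w^2}$, and we say that it is \emph{released} from its site. A particle is lost when it leaves the outer edge of the first or last barrier. As usual, we ignore the null set of orbits with singular collisions.

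The height is ramped to $V$ at $t=0$. The earlier history enters only through the phase-space density $f(x,v)\le f_{\max}$ at that moment. It may depend on $\omega$, provided that it stays below a fixed bounded integrable function. A particle is \emph{deposited} on site $i$ if it stays there for all $t\ge0$, and $D_i$ is the number of such particles. The \emph{background} $B(t)$ is the number of all other particles still in the lattice, and it cannot increase. We study $\omega\to0$ at fixed $w$. After rescaling velocities, this is the same as taking high barriers at fixed frequency.

\emph{Spatio-temporal symmetry breaking}
Linear phase shifts make all sites equivalent and cannot select any of them \cite{liebchen}. The quantity that has to vary from site to site is $\gamma_i$, as the following argument suggests. At the moment of smallest width, all particles deposited on site $i$ lie in an interval of length $\gamma_i$. Their speed is at most $w+a\omega$, since a faster particle would enter the next barrier. The flow preserves area, so for every $\omega$ and all phases
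\begin{equation}
D_i\le 2\gamma_i\,(w+a\omega)\,f_{\max}.
\label{liouville}
\end{equation}
In particular, nothing at all is deposited on a site whose barriers touch.

\emph{Results}
For slow driving the smallest width determines the deposit completely. Define
\begin{equation}
D_i^0=\int_{\text{site }i}dx\int_{|v|<w\gamma_i/g_i(0)}dv\,f(x,v),
\label{law}
\end{equation}
with $D_i^0=0$ if $\gamma_i=0$.

\textbf{Theorem.} \emph{(a) There is a function $r(\omega)$, tending to zero as $\omega\to0$ and independent of $N$ and of the phases, such that}
\begin{equation}
|D_i-D_i^0|\le f_{\max}\,r(\omega)\quad\text{for all }i.
\end{equation}
\emph{(b) For every $N$, all phases and every integer $n\ge1$,}
\begin{equation}
\limsup_{\omega\to0}B\Big(\frac{2\pi n}{\omega}\Big)\le 4wf_{\max}\Big(\sum_iA_i\Big)\cos^n\frac{\pi}{N+1}.
\label{clear}
\end{equation}

If $f=f_{\max}$ for $|v|<w$, then $D_i^0=2w\gamma_if_{\max}$, so the bound (\ref{liouville}) is attained in the limit.

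We call an ensemble homogeneous if $f=f_0(v)$ on all sites, as for a uniform cloud in which the lattice is switched on. Put $F(c)=\int_{-c}^{c}f_0\,dv$ and $D_*=d\,F(w)$. If all initial speeds are below $w$, then $D_*$ is the entire population of a site of width $d$.

\textbf{Corollary.} \emph{Let $d\le2a$ and let the ensemble be homogeneous. For any $p_1,\dots,p_N\in[0,1]$ there are phases with $D_i^0=p_iD_*$ for all $i$. For any $\delta>0$ and all sufficiently small $\omega$, the occupations $n_i(t)$ of the sites then obey}
\begin{equation}
\sum_i|n_i(t)-p_iD_*|<\delta
\label{pattern}
\end{equation}
\emph{at all times after}
\[
1+\frac{2(N+1)^2}{\pi^2}\ln\Big(1+\frac{8wf_{\max}Nd}{\delta}\Big)
\]
\emph{periods. The number of particles on the barriers is then also below $\delta$.}

Equation (\ref{law}) can be compared with the published data. For high barriers it says that each site keeps all its particles, so the shares of a uniform cloud are proportional to the widths at the ramp. In Ref.~\cite{liebchen}, $a=\omega=l=1$, $L=5$, the phases are $(0,\pi/10,3\pi/10)$, and the ramp occurs at $t=2\times10^4$. In order of increasing phase difference, the widths are then $3.78$, $3.41$ and $4.81$. Dividing by $3L$ gives $25.2\%$, $22.8\%$ and $32.0\%$, while $26.66\%$, $23.38\%$ and $31.93\%$ were reported for $V=100$. Those runs are not in our limit, so this is only a consistency check.

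\emph{Permanent trapping}
We first prove part (a). Consider one site, drop its index on $g$ and $\gamma$, and treat its walls as impenetrable. This gives the true motion up to the first collision with $c>w$. A particle that leaves the left wall with data $(\tau,c)$ reaches the right wall after a time $T$ given by
\[
[c+\omega u_i(\tau)]\,T=g(\tau)+X_{i+1}(\tau+\omega T)-X_{i+1}(\tau).
\]
Its relative speed there is $c+\omega u_i(\tau)-\omega u_{i+1}(\tau+\omega T)$. On compact sets with $g,c>0$, the implicit function theorem yields the flight map
\begin{equation}
\tilde\tau=\tau+\omega\frac gc+O(\omega^2),\qquad \tilde c=c-\omega g'+O(\omega^2).
\label{flight}
\end{equation}
The remainders are $\omega^2$ times smooth functions of $(\tau,c,\omega)$. The flight back has the same form.

The map (\ref{flight}) is, up to these remainders, an Euler step of the flow $\Psi^s$ of
\begin{equation}
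\frac{d\tau}{ds}=\frac gc,\qquad \frac{dc}{ds}=-g',
\end{equation}
which conserves $J=gc$. The errors of the $m$-fold iterate and of its Jacobian satisfy $E_{m+1}\le(1+C\omega)E_m+C\omega^2$. Hence, within such compact sets and for $m=O(1/\omega)$,
\begin{equation}
m\text{ flights}=\Psi^{m\omega}+O(\omega)\quad\text{in }C^1.
\label{euler}
\end{equation}

For infinite times we use Moser's small twist theorem \cite{moser}. It concerns smooth annulus maps $\tilde\vartheta=\vartheta+\omega[\alpha(J)+G_1]$, $\tilde J=J+\omega G_2$ with $d\alpha/dJ\ne0$, for which every closed curve around the annulus meets its image. Such a map has an invariant curve around the annulus if $G_1$ and $G_2$ are small in a fixed $C^k$ norm. The required smallness is independent of $\omega\in(0,1]$.

Let $\gamma>0$ and $\vartheta=\int_0^\tau g^{-2}d\tau$. By (\ref{flight}), a round trip from the left wall reads
\[
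\tilde\vartheta=\vartheta+2\omega/J+O(\omega^2),\qquad \tilde J=J+O(\omega^2)
\]
in every $C^k$ norm. To check the intersection property, let $Y_0(t_0)$ and $Y_1(t_1)$ be the wall positions at the two ends of a flight, and put $S=(Y_1-Y_0)^2/[2(t_1-t_0)]$. Differentiation gives
\[
c_1^2\,dt_1-c_0^2\,dt_0=\dot Y_1^2\,dt_1-\dot Y_0^2\,dt_0-2\,dS .
\]
Summed over a round trip, the right side integrates to zero along any closed curve around the annulus. Thus $\oint c^2d\tau$ is conserved, and the curve must meet its image.

Now fix $\delta>0$. We compare the set of deposited initial points with the strip in (\ref{law}). If $w\gamma\le4\delta$, both have area $O(\delta)$, by the argument for (\ref{liouville}). Otherwise the phases range over a compact set on which $g\ge4\delta/w$, and the following estimates are uniform.

For small $\omega$ there are invariant curves in $\delta/2<J<\delta$ and in $w\gamma-\delta<J<w\gamma-\delta/2$. A particle with $2\delta\le g(0)|v|\le w\gamma-2\delta$ makes its first left collision between them, and so remains between them. All its collisions have $c\le w-\delta/(2d)+O(\omega)<w$, and it is deposited.

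Conversely, let $g(0)|v|\ge w\gamma+2\delta$. If $|v|>w+a\omega$, the particle is released at once. If not, (\ref{euler}) keeps $J$ constant up to $O(\omega)$ for a full period. Then $c>w$ near the moment of smallest width, and the particle is released.

The undecided initial points have area at most $12\delta$. Since $\delta$ is arbitrary, (a) follows.

\emph{Emptying of the lattice}
We now prove (b), with $N$ and the phases fixed. A particle that starts on a site with $|v|>w$, or on a barrier with $v\ne0$, has energy above $V$. Each edge changes its energy by $O(\omega)$, so for small $\omega$ it is lost within a bounded time $t$. By dominated convergence these particles do not contribute to (\ref{clear}). By the proof of (a), neither do those in the strips of (\ref{law}). What remains is the \emph{swept zone}
\[
w\gamma_i/g_i(0)<|v|<w ,
\]
and it suffices to estimate the area of its surviving part.

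We show that its motion converges to a Markov chain. Picture $u_1(\tau),\dots,u_{N+1}(\tau)$ as a profile, whose down-steps are the contracting sites and whose up-steps are the expanding ones. A state is a release $(i,\tau)$ with $g_i'(\tau)<0$. One step of the chain consists of three operations.

(i) Choose a level $e$ uniformly in $(u_{i+1},u_i)$ and, independently, a direction, each with probability $1/2$.

(ii) Move in that direction to the first site $k$ with $u_k<e<u_{k+1}$. If there is none, the particle is lost.

(iii) Wait until $g_k$ returns to its present value. The new state is $(k,2\psi_k-\tau)$, with time taken modulo $2\pi$.

To prove convergence we follow short curves of particles, in the spirit of Dolgopyat's standard pairs \cite{dolgopyat}. A \emph{beam} is a family, indexed by a sequence $\omega\to0$, of $C^1$ curves $z(\lambda)=(\tau,c)$ of reflections off one wall. The particles are uniformly distributed over the parameter interval $I$. We require $z\to z_0$ and $dz/d\lambda\to\zeta$ uniformly on $I$, and $|I|/\omega\to\infty$. Two kinds occur:
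\begin{itemize}
\item \emph{initial} beams, with $z_0=(0,c_0)$, $c_0$ in the swept zone, and $\zeta=(0,1)$;
\item \emph{captured} beams, with $z_0=(\tau_0,w)$, $g'(\tau_0)>0$, and $\zeta=(1,0)$.
\end{itemize}

In both cases the flow from $z_0$ runs below $c=w$ until the moment $\tau_*$ at which $g$ decreases through $J/w$. Put $b=-g'(\tau_*)>0$. The flow time to this crossing,
\begin{equation}
s_*(z)=J\int_\tau^{\tau_*(J)}g^{-2}\,d\tau ,
\end{equation}
is analytic near $z_0$. We call the beam \emph{regular} if $\zeta\cdot\nabla s_*(z_0)\ne0$.

Only countably many $c_0$ or $\tau_0$ fail this condition, because $s_*(0,c_0)$ and $s_*(\tau_0,w)$ are analytic and not constant. Indeed, $s_*(\tau_0,w)$ is positive and tends to zero as $\tau_0$ approaches the moment of largest width. If $s_*(0,c_0)$ were constant, then $\int_0^{\tau_*}g^{-2}d\tau=\text{const}/g(\tau_*)$ on an interval. Differentiation would make $g'$ constant there, which is false.

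\textbf{Lemma 1} (release). \emph{Up to a fraction $o(1)$, a regular beam splits into pieces that are each released at one collision. Asymptotically, half of the particles go to each side. On each piece, $\eta=(c-w)/\omega$ covers $(0,b)$ up to $o(1)$. Uniformly over the pieces, $\tau\to\tau_*$, $d\tau/d\eta=O(\omega)$ and $\omega\,d\eta/d\lambda\to\beta\neq0$.}

\emph{Proof.} Let $(\tau_m,c_m)$ be the $m$-th collision with impenetrable walls. For a captured beam, $c_m$ starts below $w$ and at first decreases strictly, by (\ref{flight}). Together with (\ref{euler}), this shows for both kinds of beam that no release occurs before a small neighbourhood of $\tau_*$. There $c_m$ increases in steps $\omega[b+o(1)]$. The release therefore happens at the unique $m$ with $c_{m-1}<w<c_m$, and $m\omega\to s_*(z_0)$ uniformly.

For these $m$, (\ref{euler}) shows that $d\tau_m/d\lambda$ is bounded and that $dc_m/d\lambda$ converges uniformly on $I$ to a limit $\beta$. Differentiating the identity $c(\Psi^{s_*(z)}z)=w$ along $\zeta$ gives
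\[
\beta=-b\;\zeta\cdot\nabla s_*(z_0)\ne0 .
\]
Hence the sets $\{c_{m-1}<w<c_m\}$ are adjacent intervals of length $\omega b/|\beta|\,[1+o(1)]$, apart from two incomplete ones at the ends of $I$. Their number diverges, since $|I|/\omega\to\infty$. Consecutive collisions occur at opposite walls, so the intervals go alternately to the left and to the right. On each, $\eta$ runs from $0$ to $b+o(1)$. \hfill$\square$

\textbf{Lemma 2} (transit). \emph{Suppose that all sites have positive width at $\tau_*$. Assign to a particle released from site $i$ the level $e=u_{i+1}(\tau_*)+\eta$ if it moves right, and $e=u_i(\tau_*)-\eta$ if it moves left. Discard the levels within $\delta$ of any $u_j(\tau_*)$. The other particles follow rule (ii) within a $\tau$-interval $O(\sqrt\omega)$. Up to a fraction $o(1)$, those arriving on site $k$ split into captured beams with $z_0=(\tau_*,w)$.}

\emph{Proof.} By reflection it suffices to treat motion to the right. Put $\varepsilon=\sqrt\omega$. A particle that hits barrier $j$ with $c=w+\omega\eta$ and $\eta>0$ enters with relative speed $\varepsilon\rho$, where $\rho=(2w\eta+\varepsilon^2\eta^2)^{1/2}$. It reaches the far edge at $\tau+\varepsilon y$, where
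\[
\rho y=l+X_j(\tau+\varepsilon y)-X_j(\tau)-\varepsilon y\,u_j(\tau)=l+O(\varepsilon^2).
\]
Meanwhile its relative speed changes by $O(\varepsilon^3)$. For $\eta$ bounded away from zero, crossing the barrier therefore gives
\begin{equation}
\tilde\tau=\tau+\frac{\varepsilon l}{\sqrt{2w\eta}}+O(\varepsilon^3),\qquad\tilde\eta=\eta+O(\varepsilon^2).
\label{top}
\end{equation}
By (\ref{flight}), crossing the following site gives
\begin{equation}
\tilde\tau=\tau+O(\varepsilon^2),\quad\tilde\eta=\eta+u_j(\tau)-u_{j+1}(\tau)+O(\varepsilon^2).
\label{gap}
\end{equation}
Both maps are smooth in $(\tau,\eta,\varepsilon)$, so the estimates hold in $C^1$.

It follows that the particle arrives at barrier $j$ with $\eta=e-u_j(\tau_*)+o(1)$. It passes if $e>u_j$ and is reflected at the first barrier $k+1$ with $u_{k+1}>e$. This is rule (ii), and $g_k'(\tau_*)>0$.

Now differentiate (\ref{top}) and (\ref{gap}) along a piece, starting from $d\tau/de=O(\varepsilon^2)$. At the reflection,
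\begin{align*}
\frac{d\tau}{de}&=-\frac{\varepsilon l}{\sqrt{8w}}\sum_{j=i+1}^{k}[e-u_j(\tau_*)]^{-3/2}+o(\varepsilon),\\
\frac{dc}{de}&=\varepsilon^2[1+o(1)].
\end{align*}
All terms of the sum are positive, so no cancellation is possible for any phases. Cut the piece into segments of $e$-length $\omega^{1/4}$. On each, $d\tau/d\lambda$ is constant up to a factor $1+o(1)$, and $dc/d\tau=O(\varepsilon)$. The $\tau$-length is of order $\omega^{3/4}\gg\omega$. After a linear change of $\lambda$, any choice of one segment for each $\omega$ is thus a captured beam. \hfill$\square$

The two lemmas can be iterated. Let $\mathcal E$ consist of the times $\psi_j$, the irregular capture times, and all their images under repeated reflections $\tau\mapsto2\psi_j-\tau$. This set is countable. We claim that for every regular beam with $\tau_*\notin\mathcal E$, the sites and times of the first $n$ steps converge in distribution to those of the chain started at $(i,\tau_*)$.

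The first step follows from the lemmas on letting $\delta\to0$ after $\omega\to0$. The resulting captured beams are regular, and their release times again avoid $\mathcal E$. Suppose that the claim holds for $n-1$ steps. It then holds uniformly over all segments produced by Lemma~2. Otherwise we could pick one offending segment for each $\omega$ in a subsequence, with fixed site and wall, and these would form a beam that violates the claim for $n-1$ steps. Summing over the segments completes the induction.

Let $P$ be the transition operator of the chain, with lost particles contributing zero. Then $P^n1$ is the probability of surviving $n$ steps. The first release occurs before $\tau=2\pi$, and each later stay lasts less than $2\pi$. A particle lost in the first $n$ steps is therefore lost before $\tau=2\pi n$.

At fixed $x$, divide the velocities of the swept zone into intervals of length $\sqrt\omega$. For almost every $(x,v)$, the first collisions of the interval containing $v$ form a regular initial beam with $\tau_*\notin\mathcal E$. Since $J=g_i(0)|v|=wg_i(\tau_*)$, the area released in $d\tau_*$ is $2\,|dJ|=2w|g_i'|\,d\tau_*$, and each $\tau_*$ occurs at most once. Give the states the measure $d\mu=|g_i'|\,d\tau$, whose total mass is $2\sum_iA_i$. Dominated convergence yields
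\begin{equation}
\limsup_{\omega\to0}B\Big(\frac{2\pi n}{\omega}\Big)\le2wf_{\max}\,\langle1,P^n1\rangle_{L^2(\mu)} .
\label{reduce}
\end{equation}

It remains to bound the right side for all phases at once. Write $P=(P_++P_-)/2$, where $P_\pm$ is the step with the direction prescribed. For fixed $\tau$ and $e$, two down-steps through the level $e$ are separated by an up-step. The map $i\mapsto k$ is therefore injective for each direction. For $h\ge0$ this gives
\begin{align*}
\int P_\pm h\,d\mu&\le\sum_k\int_{g_k'>0}g_k'(\tau)\,h(k,2\psi_k-\tau)\,d\tau\\
&=\int h\,d\mu ,
\end{align*}
because $g_k'(2\psi_k-\tau)=-g_k'(\tau)$. Together with $|P_\pm h|^2\le P_\pm|h|^2$, this shows that $P_\pm$ are contractions on $L^2(\mu)$. Moreover $P_\pm^N=0$, since each step moves at least one site in a fixed direction.

We use two facts about the numerical radius $\nu(Q)=\sup_{\|h\|=1}|\langle h,Qh\rangle|$ of an operator on a complex Hilbert space. A contraction with $Q^N=0$ has $\nu(Q)\le\cos[\pi/(N+1)]$ \cite{haagerup}, and every bounded operator obeys Berger's inequality $\nu(Q^n)\le\nu(Q)^n$ \cite{pearcy}. As $\nu$ is a norm, $\nu(P)\le\cos[\pi/(N+1)]$, and
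\[
\langle1,P^n1\rangle\le2\Big(\sum_iA_i\Big)\cos^n\frac{\pi}{N+1}.
\]
Inserting this into (\ref{reduce}) proves (b). The decay factor per step cannot be improved. For phases alternating between $0$ and $\pi$, the chain is the simple random walk on $N$ sites, which has exactly this factor.

\emph{Global patterns of particle deposition}
We can now prove the Corollary. For a homogeneous ensemble,
\begin{equation}
D_i^0=g_i(0)\,F\big(w\gamma_i/g_i(0)\big).
\end{equation}
Suppose that $\phi_i$ has been chosen, and let $\Delta_i$ increase from $0$ to $2\arcsin(d/2a)$. The barriers never overlap, and $D_i^0$ changes continuously from $D_*$ to $0$. Continuity at the end point follows from $D_i^0\le2w\gamma_if_{\max}$. Some $\Delta_i$ therefore gives $D_i^0=p_iD_*$. This choice does not affect the sites to the left, so all phases can be fixed one after another.

The left side of (\ref{pattern}) is at most $Nf_{\max}r(\omega)+B(t)$. Since $A_i\le d$ and $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$, the bound (\ref{clear}) is below $\delta/2$ after the stated number of periods. The background cannot increase afterwards, and it includes all particles on the barriers. This proves the Corollary.

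In two cases the design is explicit. If $f_0$ is constant for $|v|<w$, one takes
\begin{equation}
\phi_{i+1}=\phi_i\pm2\arcsin\frac{(1-p_i)\,d}{2a},
\label{design}
\end{equation}
with any signs and any moment of the ramp. For patterns with $p_i\in\{0,1\}$, the same formula works for every $f_0$. With $a=d/2$, for instance, an arbitrary set of sites is selected by keeping the phase across each wanted site and shifting it by $\pi$ across each unwanted one. If the initial speeds are below $w$, the wanted sites keep all their particles as $\omega\to0$. The deposit on the unwanted sites is exactly zero for every $\omega$.

\emph{Conclusion}
For slow driving we have determined the deposit on every site of a phase-modulated lattice and proved that the other particles leave. Phase shifts alone suffice to write any profile, from a single site to the whole lattice, at a common amplitude, frequency and barrier height.

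The results are asymptotic, and we give no numerical value for the required frequency. The accuracy of the deposit is uniform in $N$, but the frequency needed for the emptying may depend on $N$. Full contrast requires $d\le2a$, which is a denser lattice than that of Ref.~\cite{liebchen}, and we do not locate the first invariant curve at the frequencies simulated there. An experiment would need steep barriers that can be displaced individually, for example in painted optical potentials. Extending the emptying theorem to smooth barriers is the natural next step.

\end{document}
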